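\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\cmdef}{cmdef}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Zs}{\mathcal{V}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{KohlsThm}{Theorem (Kohls)}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\title{On the Cohen--Macaulay defect of invariant rings of reductive groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\addsec{Abstract}
Let $K$ be an algebraically closed field, and write $\cmdef R=\dim R-\depth R$ for the Cohen--Macaulay defect of a graded $K$-algebra $R$. Kohls proved that a reductive group $G$ which is not linearly reductive has an explicit faithful representation $V$ with
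\[
\cmdef K[V^{\oplus n}]^G\ge n-2\qquad\text{for all } n\ge1 .
\]
We give a short proof. It restricts the invariants to one hyperplane and exhibits one function there that is not such a restriction. It needs no group cohomology, no syzygies and no systems of parameters. The same argument gives Kohls' general cohomological bound, and also his bound for $\SL_2$, originally obtained by a long computation.

\addsec{Introduction}
For finite groups in positive characteristic, quantitative results on the depth of invariant rings go back to Ellingsrud and Skjelbred \cite{ES}. Gordeev and Kemper \cite{GK} showed that the defect of the vector invariants of any faithful modular representation tends to infinity with the number of copies.

Now let $G$ be a reductive algebraic group over $K$. If $G$ is linearly reductive, all its invariant rings $K[V]^G$ are Cohen--Macaulay by Hochster and Roberts \cite{HR}. Kemper \cite{Kemper} proved the converse, and Kohls \cite{Thesis,Kohls} made the converse quantitative.

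\begin{KohlsThm}
If $G$ is reductive but not linearly reductive, there is a faithful $G$-module $V$, which can be given explicitly, such that $\cmdef K[V^{\oplus n}]^G\ge n-2$ for all $n\ge 1$.
\end{KohlsThm}

The shortest proof we know of in the literature is that of \cite{Kohls}, which builds on \cite{Kemper}. It constructs a nonzero class in $H^1(G,K[V^{\oplus n}])$ and $n$ invariants that annihilate it. A going-down argument shows that these are part of a system of parameters of the invariant ring. Two of them form a regular sequence, and a determinantal syzygy shows that this sequence is maximal in the annihilator. Finally the defect of this ideal is compared with that of the ring. The same syzygy is used in the later work \cite{DEK} on separating algebras.

We keep the modules of Kemper and Kohls and replace this chain of steps by one observation. Let $U\subset W$ be a submodule of codimension one without complement, cut out by an invariant linear form. On the hyperplane $w_1\in U$ of $U^*\oplus W^{\oplus n}$ consider the function
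\[
b(\varphi,w_1,\dots,w_n)=\varphi(w_1).
\]
It does not extend to an invariant of the whole space, because an extension would provide a complement. It does extend away from a subspace of codimension $n$. As in Hartogs' theorem, such a failure of extension bounds the depth.

The observation also applies to other hypersurfaces. For $\operatorname{char}K=p>0$, the natural $\SL_2$-module $E$ and its Frobenius power $F^p(E)$, it gives in half a page the second main result of \cite{Thesis},
\[
\cmdef K[F^p(E)\oplus E^{\oplus k}]^{\SL_2}\ge k-3 .
\]
This is stated in \cite{Kohls} with a reference to fourteen pages of \cite{Thesis} for the proof.

\subsection*{Outline}
\textbf{Section \ref{sec:basics}} recalls two standard lemmas, with proofs. \textbf{Section \ref{sec:main}} proves the depth bound and deduces Kohls' theorem. \textbf{Section \ref{sec:appl}} makes $V$ explicit, recovers the cohomological form of the bound \cite[Hauptsatz 3.6]{Thesis}, and treats $\SL_2$.

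\section{Tools from commutative algebra and invariant theory}\label{sec:basics}

\noindent\textbf{Standing assumptions.} The field $K$ is algebraically closed of characteristic $p\ge0$, and $G$ is a linear algebraic group over $K$, possibly disconnected. A $G$-module is a finite-dimensional rational representation, and complements are meant to be $G$-stable. For a $G$-module $Y$ we put $S=K[Y]$ and $R=S^G$, and we assume that $R$ is finitely generated. Its maximal homogeneous ideal is $R_+$. The zero set in $Y$ of an ideal $I\subseteq R$ is $\Zs(I)$.

\subsection{Depth}
Let $M\neq0$ be a finitely generated graded $R$-module and $I\subseteq R_+$ an ideal. As usual, $\depth(I,M)$ is the common length of the maximal $M$-regular sequences in $I$, and $\depth M=\depth(R_+,M)$. We use two facts from \cite[\S16]{Matsumura}. First, dividing $M$ by a non-zero-divisor from $I$ lowers $\depth(I,M)$ by one. Second,
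\begin{equation}\label{eq:rees}
\Ext^i_R(N,M)=0\quad\text{for } i<\depth(I,M),\text{ if $N$ is finitely generated and } IN=0 .
\end{equation}
The following lemma is the graded form of \cite[Theorem 17.1]{Matsumura}.

\begin{Lemma}[Ischebeck]\label{lem:ext}
If $M,N$ are nonzero finitely generated graded $R$-modules, then $\Ext^i_R(N,M)=0$ for $i<\depth M-\dim N$.
\end{Lemma}

\begin{proof}
We use induction on $\dim N$. By a prime filtration we may take $N=R/\wp$ with $\wp$ a homogeneous prime. The case $\wp=R_+$ is \eqref{eq:rees}. Otherwise choose a homogeneous $x\in R_+\setminus\wp$. By induction $\Ext_R^{i+1}(N/xN,M)=0$, so multiplication by $x$ is surjective on the finitely generated graded module $\Ext^i_R(N,M)$. This module vanishes by Nakayama's lemma.
\end{proof}

\subsection{The quotient map}
If $G$ is reductive, then $R$ is finitely generated and the quotient map $\pi\colon Y\to X=\operatorname{Spec}R$ is surjective (Nagata and Haboush; see \cite{Haboush} and \cite[Theorems 3.4 and 3.5]{Newstead}). This is the only property of reductive groups needed in Section~\ref{sec:main}. The next lemma takes the place of \cite[Lemma 4]{Kemper}.

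\begin{Lemma}\label{lem:codim}
If $G$ is reductive and $I\subseteq R_+$ is an ideal, then $\dim R-\dim R/I\ge\codim_Y\Zs(I)$.
\end{Lemma}

\begin{proof}
Let $Z$ be an irreducible component of dimension $\dim R/I$ of the zero set of $I$ in $X$. Since $\pi$ is surjective, some irreducible component $T$ of $\pi^{-1}(Z)\subseteq\Zs(I)$ dominates $Z$. For such a component, the theorem on fibre dimensions \cite[Theorem 4.1]{Humphreys} states that $\dim T\ge\dim Z+\dim Y-\dim X$.
\end{proof}

\section{Invariant rings of unbounded Cohen--Macaulay defect}\label{sec:main}

\subsection{A lower bound for the defect}
Let $0\ne a\in R_+$ be homogeneous. If $as$ is invariant with $s\in S$, then so is $s$. Hence $aS\cap R=aR$, and
\[
A:=R/aR\ \subseteq\ S/aS
\]
is the ring of restrictions of invariants to the hypersurface $a=0$.

\begin{Theorem}\label{thm:bound}
Let $I\subseteq R_+$ be a homogeneous ideal that contains a non-zero-divisor of $S/aS$. Suppose that some $b\in S/aS$ satisfies
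\[
b\notin A\qquad\text{and}\qquad Ib\subseteq A .
\]
Then $\depth R\le\dim R/I+2$. If $G$ is reductive, it follows that $\cmdef R\ge\codim_Y\Zs(I)-2$.
\end{Theorem}

\begin{proof}
Passing to a homogeneous component, we may assume that $b$ is homogeneous. In the exact sequence of graded $R$-modules
\begin{equation}\label{eq:seq}
0\longrightarrow A\longrightarrow A+Ab\longrightarrow N\longrightarrow0
\end{equation}
we have $N\neq0$ and $IN=0$. The sequence does not split, since $I$ annihilates no nonzero element of $S/aS$. Thus $\Ext^1_R(N,A)\ne0$, and Lemma~\ref{lem:ext} gives
\[
\depth R-1=\depth A\le\dim N+1\le\dim R/I+1 .
\]
The last assertion follows from Lemma~\ref{lem:codim}.
\end{proof}

\subsection{Vector invariants}

\begin{Corollary}\label{cor:copies}
Let $G$ be reductive, and let $\ell\neq0$ be an invariant linear form on a $G$-module $W$ whose kernel $U$ has no complement. Then for every $G$-module $E$ and all $n\ge1$,
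\[
\cmdef K[E\oplus U^*\oplus W^{\oplus n}]^G\ge n-2 .
\]
\end{Corollary}

\begin{proof}
We may assume $n\ge3$. Write the points of $Y=E\oplus U^*\oplus W^{\oplus n}$ as $(e,\varphi,w_1,\dots,w_n)$, and put
\[
a_i=\ell(w_i),\qquad a=a_1,\qquad I=(a_1,\dots,a_n)R .
\]
Then $\Zs(I)$ is a subspace of codimension $n$. The ring $S/aS$ is the coordinate ring of the hyperplane $H$ given by $w_1\in U$; it is a domain in which $a_2\ne0$. Let $b$ be the function $\varphi(w_1)$ on $H$. We check the two conditions of Theorem~\ref{thm:bound}.

\emph{$Ib\subseteq A$.} The vector $a_iw_1-a_1w_i$ always lies in $U$. So $\varphi(a_iw_1-a_1w_i)$ is an invariant defined on all of $Y$, and it restricts to $a_ib$ on $H$.

\emph{$b\notin A$.} Suppose that $f\in R$ restricts to $b$. The component of $f$ that is linear in $\varphi$, linear in $w_1$ and independent of the other variables is an invariant bilinear form on $U^*\times W$ extending the pairing on $U^*\times U$. In other words, it is a $G$-homomorphism $W\to U$ which is the identity on $U$. Its kernel is a complement of $U$, a contradiction.
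\end{proof}

\begin{Corollary}[Kohls]\label{cor:kohls}
If $G$ is reductive but not linearly reductive, there is a faithful $G$-module $V$ with $\cmdef K[V^{\oplus n}]^G\ge n-2$ for all $n\ge1$.
\end{Corollary}

\begin{proof}
Choose a faithful $G$-module $E$, and $G$-modules $P\subseteq Q$ such that $P$ has no complement in $Q$. As in the usual proof of Weyl's theorem on complete reducibility, let
\[
W=\{f\in\Hom_K(Q,P): f|_P\in K\cdot\id_P\},
\]
and define the invariant linear form $\ell$ by $f|_P=\ell(f)\id_P$. A complement of $U=\ker\ell$ would contain an invariant $f$ with $\ell(f)=1$, and $\ker f$ would be a complement of $P$. So $U$ has none. The module
\begin{equation}\label{eq:V}
V=E\oplus U^*\oplus W
\end{equation}
is faithful, and $V^{\oplus n}$ has $U^*\oplus W^{\oplus n}$ as a direct summand. Apply Corollary~\ref{cor:copies}.
\end{proof}

\begin{Remark}
The invariants $\varphi(a_iw_1-a_1w_i)$ already occur, in the language of cocycles, in \cite[Proposition 6]{Kemper} and \cite[Proposition 3.1]{Kohls}. There one studies the invariant with $i=2$ modulo $(a_1,a_2)$, by means of the syzygies among these invariants. Working instead with $b$, which lies outside the ring $A$, reduces the argument to the remark that a nonzero torsion module cannot split off a torsion-free one. An $\Ext^1$ obstruction to the Cohen--Macaulay property is also used in \cite[Appendix A]{RSV}, for modules of covariants of $\SL_2$.
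\end{Remark}

\section{Applications of the lower bound}\label{sec:appl}

\subsection{Explicit representations}
The module \eqref{eq:V} is explicit once $P\subseteq Q$ is. We verify that the choices of \cite[Satz 4.2]{Thesis} work. For $p>0$, let $F^p(E)=\{x^p:x\in E\}\subseteq S^p(E)$ be the Frobenius power of $E$. Part (a) below is due to Nagata \cite{Nagata}, for arbitrary linear algebraic groups; see also \cite{KohlsNagata}. The case we need follows by differentiating.

\begin{Prop}\label{prop:explicit}
Let $G$ be reductive but not linearly reductive, so that $p>0$ by \cite{NM}, and let $E$ be a faithful $G$-module. In each of the following cases $P$ has no complement in $Q$.
\begin{enumerate}
\item[(a)] $G^0$ is not a torus, $Q=S^p(E)$ and $P=F^p(E)$.
\item[(b)] $G^0$ is a torus, $Q$ is the regular representation of $G/G^0$, and $P$ is spanned by the sum of the standard basis vectors.
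\end{enumerate}
\end{Prop}

\begin{proof}
(a) The group $G^0$ contains a root subgroup. Its image in $\GL(E)$ is a nontrivial closed connected unipotent group, so the Lie algebra of the image contains a nilpotent endomorphism $D\neq0$ of $E$. Choose $x,y\in E$ with $Dy=x\ne0$ and $Dx=0$. As a derivation of the symmetric algebra, $D$ kills $p$-th powers and sends $x^{p-1}y$ to $x^p$. A $G$-equivariant projection $\rho\colon Q\to P$ would commute with $D$, giving the contradiction
\[
x^p=\rho(x^p)=\rho\bigl(D(x^{p-1}y)\bigr)=D\rho(x^{p-1}y)=0 .
\]

(b) Tori are linearly reductive. If $p$ did not divide $|G/G^0|$, averaging projections over $G/G^0$ would show that $G$ is linearly reductive too. So $p$ divides $|G/G^0|$. An invariant linear form on $Q$ is constant on the standard basis, and hence vanishes on $P$. Thus there is no equivariant projection onto $P$.
\end{proof}

\subsection{The cohomological form of the bound}
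The technical main theorem of \cite{Thesis}, in both of its formulations, is another instance of Theorem~\ref{thm:bound}.

\begin{Corollary}[{\cite[Hauptsatz 3.6]{Thesis}}]\label{cor:cohom}
Let $0\neq g\in H^1(G,S)$. Let $a_1,\dots,a_k\in R_+$, $k\ge2$, be homogeneous with $a_ig=0$, and put $I=(a_1,\dots,a_k)R$.
\begin{enumerate}
\item[(a)] If $a_1,a_2$ are coprime in $S$, then $\depth(I,R)=2$ and $\cmdef R\ge\height I-2$.
\item[(b)] If $G$ is reductive and $a_1,\dots,a_k$ are part of a homogeneous system of parameters of $S$, then $\depth(I,R)=2$, $\height I=k$ and $\cmdef R\ge k-2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Represent $g$ by a cocycle $(g_\sigma)$, and write $a_ig_\sigma=\sigma b_i-b_i$ with $b_i\in S$. Take $a=a_1$ and $b=b_1+aS$. Each $a_ib_1-a_1b_i$ is invariant, so $Ib\subseteq A$. If we had $b_1=r+as$ with $r\in R$ and $s\in S$, then $g_\sigma=\sigma s-s$ would be a coboundary. So $b\notin A$. By coprimality, $a_2$ is a non-zero-divisor of $S/aS$, and therefore of $A$. Theorem~\ref{thm:bound} now gives $\cmdef R\ge\dim R-\dim R/I-2=\height I-2$. Since \eqref{eq:seq} does not split, \eqref{eq:rees} shows $\depth(I,A)\le1$. Equality holds because of $a_2$, so $\depth(I,R)=2$.

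(b) Here $a_1,a_2$ are coprime and $\codim_Y\Zs(I)=k$. Lemma~\ref{lem:codim} and Krull's height theorem give $\height I=k$, and (a) applies.
\end{proof}

\subsection{The group $\SL_2$ in positive characteristic}

\begin{Theorem}[{\cite[Section 4.6]{Thesis}}]\label{thm:sl2}
Let $p>0$ and let $E=K^2$ be the natural module of $G=\SL_2$. Then
\[
\cmdef K[F^p(E)\oplus E^{\oplus k}]^{G}\ge k-3 .
\]
\end{Theorem}

\begin{proof}
We may assume $k\ge4$. A superscript $(p)$ means that all entries of a vector or matrix are raised to the $p$-th power. Write the points of $Y=F^p(E)\oplus E^{\oplus k}$ as $y=(z,v_1,\dots,v_k)$, with columns $z=(z_1,z_2)^T$ and $v_i=(s_i,t_i)^T$. An element $\sigma\in G$ acts on $z$ by $\sigma^{(p)}$. Put $d_{ij}=\det(v_i,v_j)$ and $a=d_{12}$. Since $a$ is irreducible, $S/aS$ is the coordinate ring of the irreducible hypersurface $H$ given by $a=0$. Let $b$ be the restriction to $H$ of
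\[
\beta=z_1t_1^{p-1}t_2-z_2s_1^{p-1}s_2 .
\]
On the dense subset of $H$ where $v_1\neq0$ we have $v_2=\lambda v_1$ and $b=\lambda\det(z,v_1^{(p)})$. Hence $b$ is invariant.

\emph{$b\notin A$.} Suppose that $f\in R$ restricts to $b$. We may take $f$ of multidegree $(1,p-1,1,0,\dots,0)$ in $(z,v_1,\dots,v_k)$. The only monomials of this multidegree fixed by the diagonal torus are the two in $\beta$. They are linearly independent on $H$, so $f=\beta$. But $\beta$ is not invariant: with $e_1,e_2$ the standard basis, the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ moves $(z,v_1,v_2)=(e_2,e_1,e_2)$, where $\beta=0$, to $(e_1+e_2,e_1,e_1+e_2)$, where $\beta=-1$.

\emph{$d_{ij}^m\,b\in A$ for large $m$ and all $i<j$.} Where $d_{ij}\ne0$, the matrix $\gamma(y)$ with columns $v_i$ and $v_j/d_{ij}$ lies in $G$, and $\gamma(\sigma y)=\sigma\gamma(y)$. So $\tilde\beta(y)=\beta(\gamma(y)^{-1}y)$ is an invariant element of $S[1/d_{ij}]$. Since $b$ is invariant, $\tilde\beta$ agrees with $b$ at all points of $H$ with $d_{ij}\neq0$. For large $m$, the function $d_{ij}^m\tilde\beta$ therefore lies in $d_{ij}R$ and restricts to $d_{ij}^mb$.

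Let $I$ be generated by these powers $d_{ij}^m$. It contains $d_{13}^m$, which is nonzero on $H$. The set $\Zs(I)$ is given by the condition that the $2\times k$ matrix $(v_1,\dots,v_k)$ has rank at most one, so it has codimension $k-1$. Theorem~\ref{thm:bound} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DEK} E.~Dufresne, J.~Elmer and M.~Kohls. The Cohen--Macaulay property of separating invariants of finite groups. \emph{Transform. Groups} 14 (2009), 771--785.

\bibitem{ES} G.~Ellingsrud and T.~Skjelbred. Profondeur d'anneaux d'invariants en caract\'eristique $p$. \emph{Compositio Math.} 41 (1980), 233--244.

\bibitem{GK} N.~Gordeev and G.~Kemper. On the branch locus of quotients by finite groups and the depth of the algebra of invariants. \emph{J. Algebra} 268 (2003), 22--38.

\bibitem{Haboush} W.~J.~Haboush. Reductive groups are geometrically reductive. \emph{Ann. of Math.} 102 (1975), 67--83.

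\bibitem{HR} M.~Hochster and J.~L.~Roberts. Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay. \emph{Adv. Math.} 13 (1974), 115--175.

\bibitem{Humphreys} J.~E.~Humphreys. \emph{Linear Algebraic Groups}. Springer, 1975.

\bibitem{Kemper} G.~Kemper. A characterization of linearly reductive groups by their invariants. \emph{Transform. Groups} 5 (2000), 85--92.

\bibitem{Thesis} M.~Kohls. \emph{\"Uber die Tiefe von Invariantenringen unendlicher Gruppen}. Dissertation, Technische Universit\"at M\"unchen, 2007. arXiv:0711.4730.

\bibitem{Kohls} M.~Kohls. On the depth of invariant rings of infinite groups. \emph{J. Algebra} 322 (2009), 210--218. Numbering as in arXiv:0711.4740.

\bibitem{KohlsNagata} M.~Kohls. A user friendly proof of Nagata's characterization of linearly reductive groups in positive characteristics. \emph{Linear Multilinear Algebra} 59 (2011), 271--278.

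\bibitem{Matsumura} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{Nagata} M.~Nagata. Complete reducibility of rational representations of a matric group. \emph{J. Math. Kyoto Univ.} 1 (1961), 87--99.

\bibitem{NM} M.~Nagata and T.~Miyata. Note on semi-reductive groups. \emph{J. Math. Kyoto Univ.} 3 (1964), 379--382.

\bibitem{Newstead} P.~E.~Newstead. \emph{Introduction to Moduli Problems and Orbit Spaces}. Tata Institute of Fundamental Research, 1978.

\bibitem{RSV} T.~Raedschelders, \v{S}.~\v{S}penko and M.~Van den Bergh. The Frobenius morphism in invariant theory. arXiv:1705.01832.

\end{thebibliography}
\end{document}
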